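\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{Strangeness per Entropy in QGP\\ from Weak Coupling QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compute the abundance of strange quarks and antiquarks in quark-gluon
plasma through order $g^4\ln g$, for general strange quark mass, quark
fugacities and strangeness occupancy $\gamma_{\rm s}$. We show that the
poorly convergent terms cancel in a linear relation between this abundance
and the net strangeness susceptibility. Lattice data then give the
equilibrium strangeness per entropy with no adjustable parameter.
\end{abstract}

{\bf 1. Introduction}:
Strangeness has long served as a signature of the quark-gluon plasma (QGP)
\cite{RM}. Its yield per unit of entropy $S$ is of special interest, since
both quantities change little in hadronization. Letessier, Rafelski and
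Tounsi \cite{LRT} obtained
\begin{equation}\label{old}
s_h\equiv\frac{\langle s+\bar s\rangle}{S/4}
=0.25\,\bigl(1+0.47(\alpha_s-0.6)\bigr)\,\gamma_{\rm s}\,,
\end{equation}
where $\gamma_{\rm s}$ is the phase space occupancy \cite{Raf91}. This
formula summarizes numerically a model with thermal masses and reduced
degeneracies. Later work \cite{LR,KR} multiplied the strange quark density
by $1-k\alpha_s/\pi$. In Ref.\,\cite{LR} the coefficient was taken to be
$k=2$ for massless quarks and to vanish for heavy ones, and $k=1$ was adopted
for lack of a calculation. A substantial cancellation of interaction effects
in the ratio has been anticipated \cite{Raf17}.

Lattice QCD supplies the entropy, but only the fluctuation $\chi$ of the
{\it net} strangeness. Gavai and Gupta \cite{GG} proposed to estimate yields
from such susceptibilities. Very recently Lysenko {\it et al.} \cite{Lys}
extracted the density $n=\langle s+\bar s\rangle/V$ from lattice data in two
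models. One sets $n=\chi T^3$, and the other counts the quarks as an ideal
gas. The two differ by up to 15\% at $T=300$--$400$ MeV. These authors stress
that $n$ is not a derivative of the QCD partition function, so that QCD seems
to offer no reference against which either model could be tested. We shall
construct such a reference at weak coupling.

We find that the number of dressed strange quarks is unambiguous below order
$g^4$, where $g^2=4\pi\alpha_s$, and we compute all the terms below that
order. In particular we obtain $k$ for any mass and occupancy. Its value for
light quarks in equilibrium is $4\pi^2\ln2/9\zeta(3)=2.53$. We then eliminate
the $g^3$ and $g^4\ln g$ terms in favor of $\chi$. In the light quark limit the
$g^2$ term drops out as well, leaving
\begin{equation}\label{intro}
\frac{n}{T^3}=\frac{9\zeta(3)}{\pi^2}-2\ln2\,(1-\chi)\,.
\end{equation}
The equilibrium pressure and susceptibility used on the way are known
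\cite{Kap,Toi,LS,BL}. The results for $n$ and its relation to $\chi$ are, to
our knowledge, new.

\medskip
{\bf 2. Chemical conditions and quark counting}:
As in Ref.\,\cite{LRT}, gluons $G$ and massless $u,d$ quarks are in full
equilibrium, with quark fugacity $\lambda_{\rm q}=e^y$. Strange quarks have
the same temperature, fugacity $\lambda_{\rm s}=e^\nu$ and occupancy
$\gamma_{\rm s}$. We expand in $g$ at fixed $z=m/T>0$, where $m$ is the strange
quark pole mass, and use units with $T=1$. The unperturbed distributions are
\begin{equation}
f=\frac1{\gamma_{\rm s}^{-1}e^{E-\nu}+1}\,,\qquad
\bar f=\frac1{\gamma_{\rm s}^{-1}e^{E+\nu}+1}\,,\qquad E=\sqrt{p^2+z^2}\,.
\end{equation}

The number of bare quarks includes a virtual sea and depends on the cutoff.
The number that enters rate equations, and that $\gamma_{\rm s}$ controls, is
the number of dressed quarks, which changes only in real reactions. We
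construct it by a canonical transformation of the familiar kind \cite{FW}.
Write the Coulomb gauge Hamiltonian as $H=H_0+gW+gW'+O(g^2)$. Here $W'$
contains the vertices which change $N=N_s+N_{\bar s}$, namely
$G\leftrightarrow s\bar s$ and vacuum $\leftrightarrow Gs\bar s$. Their energy
differences $E_p+E_q\mp|{\bf p}+{\bf q}|$ do not vanish when $m>0$. Hence
$[H_0,A]=W'$ has an anti-Hermitian solution, and
\begin{equation}
e^{gA}He^{-gA}=H_{\rm c}+H_{\rm p}\,,\qquad [H_{\rm c},N]=0\,,\qquad
H_{\rm p}=O(g^2)\,,
\end{equation}
where every term of $H_{\rm p}$ changes $N$. In this frame $N$ counts dressed
quarks. With $N_{\rm q}$ the net light quark number, we define
\begin{equation}\label{Z}
e^{PV}={\rm Tr}\left[\gamma_{\rm s}^N\,e^{\nu(N_s-N_{\bar s})+yN_{\rm q}}\,
e^{-H_{\rm c}-H_{\rm p}}\right],\qquad
n=DP\,,\qquad D\equiv\gamma_{\rm s}\frac{\partial}{\partial\gamma_{\rm s}}\,.
\end{equation}
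At $\gamma_{\rm s}=1$ the trace is the ordinary QCD partition function.

The term of first order in $H_{\rm p}$ vanishes in Eq.\,(\ref{Z}), because all
other factors conserve $N$. The second order term is $O(g^4)$. It has no
infrared enhancement, since the quark exchanged in $GG\to s\bar s$ is massive
and the virtual gluon which creates a pair has invariant mass at least $2m$.

The same argument shows that the dressing convention is immaterial. The part
of $A$ which changes $N$ is unique, and a transformation which commutes with
$N$ leaves Eq.\,(\ref{Z}) unchanged. A further transformation of order $g^2$
which changes $N$ alters $H_{\rm p}$ at order $g^2$ and $H_{\rm c}$ at order
$g^4$. Thus up to $O(g^4)$ we deal with a true equilibrium ensemble of
$H_{\rm c}$, in which $s$ and $\bar s$ have independent chemical potentials.

\medskip
{\bf 3. The QGP equations of state}:
Let $c_j=(-1)^{j+1}\gamma_{\rm s}^j$, $j\ge1$, so that
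$f=\sum_jc_je^{j\nu-jE}$. The series below converge for
$\gamma_{\rm s}e^{|\nu|}<e^z$, and the integrals which they represent hold
without this restriction. The ideal gas pressure is
\begin{equation}\label{P0}
P_0=\frac{37\pi^2}{90}+y^2+\frac{y^4}{2\pi^2}
+\frac{6z^2}{\pi^2}\sum_j\frac{c_j}{j^2}K_2(jz)\cosh j\nu\,.
\end{equation}
We write $n_0=DP_0$ and $\chi_0=D^2P_0=\partial_\nu^2P_0$.

The term of order $g^2$ is minus the second order energy shift, averaged over
the ideal ensemble. The shift is not affected by the canonical
transformation. Its part linear in the occupation numbers is absorbed in the
pole mass, and the cubic parts cancel between emission and absorption. What
remains is a sum of forward scattering amplitudes, as in Landau's theory
\cite{BC}. Species $a,b$ contribute $\int d\Gamma\,d\Gamma' f_af_b'F_{ab}$ to
the energy density, with a factor $1/2$ if $a=b$. Here
$d\Gamma=d^3p/[(2\pi)^32E]$, and $F_{ab}$ is summed over spins and colors.

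Direct gluon exchange drops out since ${\rm tr}\,T^a=0$, so $s$ quarks do not
interact with $u,d$ at this order. For four-momenta $p,q$ let
$t_\pm=(p\pm q)^2$. The exchange diagram has color factor
${\rm tr}\,T^aT^a=4$ and Dirac trace $16z^2-8p\cdot q=4(t_-+2z^2)$. The
annihilation diagram follows by crossing. The forward Compton amplitude has
the Thomson value $2g^2T^aT^a$ per spin and polarization. Therefore
\begin{equation}
F_{ss}=16g^2\Bigl(1+\frac{2z^2}{t_-}\Bigr),\qquad
F_{s\bar s}=16g^2\Bigl(1+\frac{2z^2}{t_+}\Bigr),\qquad F_{sG}=32g^2\,.
\end{equation}
Adding the standard terms for gluons and light quarks \cite{Kap}, we have
\begin{equation}\label{P2}
P_2=-8g^2\left[3I_G^2+4I_GI_q+2I_q^2+2I_GI_s+I_s^2+J\right],
\end{equation}
with $I_G=1/12$, $I_q=1/24+y^2/8\pi^2$ and
\begin{align}
I_s&=\int d\Gamma\,(f+\bar f)
=\frac{z}{2\pi^2}\sum_j\frac{c_j}{j}K_1(jz)\cosh j\nu\,,\label{Is}\\
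J&=2z^2\int d\Gamma\,d\Gamma'\left[\frac{ff'+\bar f\bar f'}{t_-}
+\frac{2f\bar f'}{t_+}\right].
\end{align}
At $\gamma_{\rm s}=1$ this is the known two-loop pressure \cite{Kap,LS}.

To evaluate $J$, put $p=z\sinh a$ and $q=z\sinh b$ for the magnitudes of the
momenta. The angular average of $1/t_\pm$ is $\pm L_\pm/2pq$, where
\[
L_-=\ln\left|\frac{\sinh\frac12(a+b)}{\sinh\frac12(a-b)}\right|,\qquad
L_+=\ln\frac{\cosh\frac12(a+b)}{\cosh\frac12(a-b)}\,.
\]
Since $d\Gamma=p\,dE/4\pi^2$,
\[
J=\frac{z^2}{16\pi^4}\int dE\,dE'\left[2f\bar f'L_+-(ff'+\bar f\bar f')L_-\right].
\]
Both $L_\pm$ vanish at $p=0$ and at $q=0$, and differentiation gives
\[
(\partial_E+\partial_{E'})L_-=\frac{E+E'}{pq}\,,\qquad
(\partial_E-\partial_{E'})L_+=\frac{E'-E}{pq}\,.
\]
We multiply these identities by $e^{-jE-lE'}$ and integrate by parts, using
$\int dE\,e^{-jE}/p=K_0(jz)$ and $\int dE\,Ee^{-jE}/p=zK_1(jz)$. With
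$B_{jl}=K_0(jz)K_1(lz)$ the result is
\begin{equation}\label{J}
J=\frac{z^3}{8\pi^4}\sum_{j,l}c_jc_l\left[
\frac{B_{jl}-B_{lj}}{j-l}\cosh(j-l)\nu
-\frac{B_{jl}+B_{lj}}{j+l}\cosh(j+l)\nu\right].
\end{equation}
Terms with $j=l$ are understood as limits. At $\nu=0$ we shall need
\begin{align}
DJ&=\frac{z^3}{4\pi^4}\sum_{j,l}c_jc_l\,\frac{lB_{jl}-jB_{lj}}{j-l}\,,\label{DJ}\\
\partial_\nu^2J&=-\frac{z^3}{2\pi^4}\sum_jc_jK_0(jz)\sum_lc_l\,lK_1(lz)\,.\label{nuJ}
\end{align}
At $\gamma_{\rm s}=1$, Eqs.\,(\ref{P2}) and (\ref{nuJ}) reproduce the
two-loop susceptibility of Ref.\,\cite{BL}.

The next terms come from static gluon fields with momenta of order $g\ll z$.
For such fields our transformation is the gauge covariant Foldy--Wouthuysen
transformation, and $A_0$ acts on dressed quarks as a color dependent
chemical potential. Each flavor therefore adds $g^2\int
d^3p\,[f(1-f)+\bar f(1-\bar f)]/(2\pi)^3$ to the squared Debye mass:
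\begin{equation}\label{mD}
m_D^2=g^2\left(\frac43+\frac{y^2}{\pi^2}+\frac{\chi_0}{6}\right).
\end{equation}
To the required order the static theory knows about the quarks only through
$m_D$. Its two-loop contribution to the pressure is \cite{BN}
\[
\frac{2m_D^3}{3\pi}-\frac{3g^2m_D^2}{8\pi^2}
\left(4\ln\frac{\Lambda_E}{2m_D}+3\right).
\]
The factorization scale $\Lambda_E$ cancels against the hard $g^4$ term, which
sets it to order $T$. Altogether,
\begin{equation}\label{P}
P=P_0+P_2+\frac{2m_D^3}{3\pi}+\frac{3g^2m_D^2}{2\pi^2}\ln m_D+O(g^4)\,.
\end{equation}
The entropy density is $\partial P/\partial T$ at fixed mass and chemical
potentials. The running of $g$ enters only at $O(g^4)$, so dimensional
analysis gives
\begin{equation}\label{sig}
\sigma=4P-z\partial_zP-y\partial_yP-\nu\partial_\nu P-n\ln\gamma_{\rm s}+O(g^4)\,.
\end{equation}

\medskip
{\bf 4. Strangeness abundance}:
Applying $D$ to Eq.\,(\ref{P}), we obtain
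\begin{equation}\label{n}
n=n_0-8g^2\left[2(I_G+I_s)DI_s+DJ\right]+\frac{g^2}{6}\,Y\,D\chi_0+O(g^4)\,,
\end{equation}
where
\[
Y=\frac{m_D}{\pi}+\frac{3g^2}{2\pi^2}\ln m_D\,.
\]
Equations (\ref{sig}) and (\ref{n}) give $s_h=4n/\sigma$ for general
$z,\gamma_{\rm s},\lambda_{\rm q},\lambda_{\rm s}$, and replace
Eq.\,(\ref{old}). The baryon content enters $n$ only through $m_D$, so at order
$g^2$ the abundance is independent of $\lambda_{\rm q}$. The coefficient
introduced in Ref.\,\cite{LR} is
\begin{equation}\label{k}
k=\frac{32\pi^2}{n_0}\left[2(I_G+I_s)DI_s+DJ\right].
\end{equation}

We now set $\lambda_{\rm s}=1$, the value for a plasma without net
strangeness, and consider $\chi=\partial_\nu^2P$. At $\gamma_{\rm s}=1$, $y=0$
this is the lattice observable $\chi_2^S$. Both $I_s$ and $\chi_0$ are even in
$\nu$, and on both of them $\partial_\nu^2$ acts as $D^2$. Hence
\begin{equation}\label{chi}
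\chi=\chi_0-8g^2\left[2(I_G+I_s)D^2I_s+\partial_\nu^2J\right]
+\frac{g^2}{6}\,Y\,D^2\chi_0+O(g^4)\,.
\end{equation}
The same $Y$ appears in Eqs.\,(\ref{n}) and (\ref{chi}). Define
\begin{equation}
\rho=\frac{D\chi_0}{D^2\chi_0}
=\frac{\sum_jc_j\,jK_2(jz)}{\sum_jc_j\,j^2K_2(jz)}\,.
\end{equation}
The denominator is positive for $\gamma_{\rm s}<e^z$. Indeed $D=-\partial_E$
on $f$, so $D^2\chi_0=(6/\pi^2)\int dE\,\partial_E(pE)\,f(1-f)(1-2f)$, and
$f<1/2$. Eliminating $Y$ we arrive at our main result:
\begin{align}
n&=n_0+\rho\,(\chi-\chi_0)+g^2\Delta+O(g^4)\,,\label{main}\\
\Delta&=-16(I_G+I_s)\left(DI_s-\rho D^2I_s\right)
-8\left(DJ-\rho\,\partial_\nu^2J\right).\label{Delta}
\end{align}
It holds for any mass, any $\lambda_{\rm q}$ and any $\gamma_{\rm s}<e^z$. The
$g^3$ and $g^4\ln g$ terms have cancelled, and $\lambda_{\rm q}$ enters only
through $\chi$.

The remaining term $\Delta$ vanishes for light quarks. To see this let
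$\phi_r=-{\rm Li}_r(-\gamma_{\rm s})$, with $\gamma_{\rm s}\le1$. As $z\to0$,
$J$ and its derivatives vanish, $n_0\to12\phi_3/\pi^2$,
$\chi_0\to12\phi_2/\pi^2$ and $I_s\to\phi_2/2\pi^2$. Thus $I_s$ becomes
proportional to $\chi_0$, and
\begin{equation}\label{light}
\Delta\to0\,,\qquad
\rho\to\frac{1+\gamma_{\rm s}}{\gamma_{\rm s}}\ln(1+\gamma_{\rm s})\,,\qquad
k\to\frac{2\pi^2\phi_1}{3\phi_3}\left(\frac13+\frac{2\phi_2}{\pi^2}\right).
\end{equation}
At $\gamma_{\rm s}=1$ this gives Eq.\,(\ref{intro}).

We need also the first mass corrections at $\gamma_{\rm s}=1$. They follow on
inserting the small argument series of the $K_r$ and summing with
$\eta(x)=\sum_j(-1)^{j+1}j^{-x}$, continued analytically. With
$\ell=\ln(z/2)+\gamma_E$, and up to $O(z^4\ln^2z)$,
\begin{equation}\label{exp}
\begin{aligned}
n_0&=\frac{9\zeta(3)-3z^2\ln2}{\pi^2}\,,\qquad
\chi_0=1-\frac{3z^2}{2\pi^2}\,,\qquad \rho=2\ln2-\frac{z^2}{8}\,,\\
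I_s&=\frac1{24}+\frac{z^2}{8\pi^2}\Bigl(\ell-\frac12-\ln\frac\pi2\Bigr),\qquad
D^2I_s=\frac{1-z^2\eta'(-2)}{4\pi^2}\,,\\
DI_s&=\frac1{2\pi^2}\Bigl[\ln2+z^2\Bigl(\frac\ell8-\frac1{16}
-\frac{\eta'(-1)}2\Bigr)\Bigr],\\
J&=-\frac{(1-\ln2)z^2}{48\pi^2}\,,\qquad DJ=-\frac{Cz^2}{4\pi^4}\,,\qquad
\partial_\nu^2J=\frac{z^2}{8\pi^4}\Bigl(\ell-\ln\frac\pi2\Bigr).
\end{aligned}
\end{equation}
Here $\eta'(-1)=0.26521$ and $\eta'(-2)=0.21314$. In $J$ and $DJ$ we used
$lB_{jl}-jB_{lj}\to z^{-1}\ln(l/j)$ and
$\ln(j/l)/(j-l)=\int_0^\infty dx/[(x+j)(x+l)]$. For $DJ$ this leads to
\[
C=\int_0^\infty dx\,\Bigl(\sum_j\frac{(-1)^{j+1}}{x+j}\Bigr)^2\simeq0.3725\,.
\]
For $J$ the same formula, with $j^2,l^2$ in place of $j,l$, leads to
$\int_0^\infty dx\,x^{-3}(1-x/\sinh x)^2=(1-\ln2)/3$. Substitution in
Eq.\,(\ref{Delta}) gives
\[
\Delta=z^2\left[\Bigl(\frac{2\ln2}{\pi^4}-\frac1{8\pi^2}\Bigr)\ell-0.00031\right]
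=0.00157\,z^2(\ln z-0.31)\,.
\]
Restoring $T$, we thus have in chemical equilibrium
\begin{equation}\label{use}
\frac n{T^3}=\frac{9\zeta(3)}{\pi^2}-\Bigl(2\ln2-\frac{z^2}{8}\Bigr)(1-\chi)
+0.020\,\alpha_sz^2(\ln z-0.31)\,,
\end{equation}
with corrections $O(\alpha_s^2)$ and $O(z^4\ln^2z)$. Replacing the pole mass
by the running mass changes only these corrections.

\medskip
{\bf 5. Discussion of results}:
We consider first the order $\alpha_s$. By Eq.\,(\ref{light}), $k$ for light
quarks goes from $2\pi^2/9=2.19$ at $\gamma_{\rm s}\to0$ to
$4\pi^2\ln2/9\zeta(3)=2.53$ at $\gamma_{\rm s}=1$. The value $k=2$ belongs to
the net quark density, as Eq.\,(\ref{chi}) shows, and not to the sum of quarks
and antiquarks. For $z\to0$ the whole correction is that of a mass shift
$\delta m^2=g^2T^2/3$, as is known for the entropy and the net density
\cite{BIR}. A model with both thermal masses and reduced degeneracies
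therefore counts this effect twice. For heavy quarks Eq.\,(\ref{k}) gives
$k\to4\pi^2/9z$, which confirms the decrease expected in Ref.\,\cite{LR} when
the pole mass is used.

Phenomenology uses instead the $\overline{\rm MS}$ mass $\bar m(\Lambda)$,
with $m^2=\bar m^2[1+(2\alpha_s/\pi)(4/3+\ln(\Lambda^2/\bar m^2))]$. Since
$\partial P_0/\partial z^2=-6I_s$, the conversion adds
\[
-12\,\frac{\alpha_s}{\pi}\,z^2\Bigl(\frac43+\ln\frac{\Lambda^2}{\bar m^2}\Bigr)I_s
\]
to $P$. From now on $z=\bar m/T$, $\gamma_{\rm s}=1$ and $y=0$. By
Eq.\,(\ref{exp}) the $z^2$ term of the pressure becomes
\[
-\frac{z^2}{4}+\frac{\alpha_s}{\pi}z^2
\Bigl(\frac12-\frac53\ln2-\gamma_E-\ln\frac{\Lambda}{2\pi T}\Bigr).
\]
The terms $\alpha_sz^2\ln z$ have cancelled, and they cancel in $\chi$ too, as
they must for Euclidean observables. This checks Eqs.\,(\ref{Is}) and
(\ref{nuJ}). At $\Lambda=2\pi T$ we find
\begin{align}
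k&=2.529+z^2(1.10-0.056\ln z)\,,\label{kbar}\\
\sigma&=\frac{19\pi^2}{9}-\frac{z^2}2
-\frac{\alpha_s}{\pi}\bigl(6\pi^2+1.465z^2\bigr),\\
s_h&=0.2104\,(1-0.168z^2)\Bigl[1+\frac{\alpha_s}{\pi}
\bigl(0.313-z^2(0.96-0.056\ln z)\bigr)\Bigr].
\end{align}
With the running mass, $k$ thus initially {\it rises} with $z$ rather than
falling towards 1. At $z=0$ the relative correction to $s_h$ is
$0.10\,\alpha_s$. The choices $k=2$ and $k=1$ would give $0.27\,\alpha_s$ and
$0.59\,\alpha_s$. The cancellation between strangeness and entropy is
therefore considerably more complete than these choices imply.

The higher terms are not small. Taking $z\to0$ in the coefficients of
Eqs.\,(\ref{sig}) and (\ref{n}), we get
\begin{equation}\label{series}
s_h=\frac{324\,\zeta(3)}{19\pi^4}\left[1+0.0995\,\alpha_s-1.109\,\alpha_s^{3/2}
-1.918\,\alpha_s^2\ln\alpha_s+\ldots\right].
\end{equation}
At $\alpha_s=0.3$ the three corrections are $+3\%$, $-18\%$ and $+21\%$, so the
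series cannot be used as it stands. Equation (\ref{use}) avoids this
difficulty, since these terms are contained in $\chi$ and $\sigma$, which the
lattice supplies.

Table 1 shows the outcome. We keep to $T\ge300$ MeV, where lattice
correlations indicate that strangeness is carried by weakly interacting
quarks \cite{Baz}. We use $\bar m(2\,{\rm GeV})=93.5$ MeV and
$\alpha_s\simeq0.3$. The term in Eq.\,(\ref{use}) which contains $\alpha_s$
explicitly is only about $0.1\%$ of $n$, so this last choice is unimportant.

\begin{table}[htbp]
\caption{Equilibrium strangeness from Eq.\,(\ref{use}). The values of $\chi$
are from Ref.\,\cite{WBchi}. Those of $\sigma$ are approximate, with a range
covering Refs.\,\cite{WBeos,Hot}. Errors reflect the lattice input only.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$T$ (MeV)&$z$&$\chi$&$n/T^3$&$\chi T^3/n$&$\sigma/T^3$&$s_h$\\ \hline
300&0.32&0.861(15)&0.904(21)&0.952(5)&14.9(6)&0.24(1)\\
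400&0.22&0.899(16)&0.956(22)&0.940(5)&16.6(7)&0.23(1)\\ \hline
\end{tabular}
\end{center}
\end{table}

The ratio $\chi T^3/n$ is the fluctuation factor of Ref.\,\cite{Lys}. It
equals 1 in their Poisson model and about 0.91 for their ideal quark
component. Equations (\ref{chi}) and (\ref{kbar}) give
$0.912\,(1+0.169\,\alpha_s+\ldots)$ for light quarks, and with lattice input
we find $0.94$--$0.95$. The Poisson assumption thus underestimates $n$ by
5--6\%. The values of $s_h$ lie within 10\% of the model value $0.25$ of
Eq.\,(\ref{old}).

Two limitations of these numbers are to be noted:\\
{\bf i)} The $O(g^4)$ term of Eq.\,(\ref{main}) has not been computed, and it
is the first to depend on the counting convention. For an indication of its
size, consider free quarks with an effective mass equal to $T$.
Equation (\ref{P0}) gives $\chi=0.863$, close to the lattice value at 300 MeV,
and $n/T^3=0.921$, whereas Eq.\,(\ref{intro}) gives $0.906$. This suggests an
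error of about 2\%, but it is not a bound.\\
{\bf ii)} The derivation holds for $g\to0$ at fixed $z$, while the physical
plasma has $z<g$. Two further regions then matter. Quarks with energy of
order $gT$ occupy a phase space $O(g^3)$, and at $\gamma_{\rm s}=1$ their
occupation is $1/2+O(g)$. Collinear transitions $G\leftrightarrow s\bar s$
occupy a phase space $O(g^2)$ and mix states whose thermal weights differ by
$O(g^2)$. Both should therefore affect $n$ only at order $g^4$, up to
logarithms, which may change the last term of Eq.\,(\ref{series}). This is a
power counting estimate and not part of the derivation.

We have shown that the strange quark abundance in QGP can be calculated in
weak coupling QCD up to the order at which pair reactions themselves enter.
The resulting equations of state, Eq.\,(\ref{P}), apply also away from
strangeness equilibrium, and they fix the interaction coefficient that
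earlier work had to assume. Through Eq.\,(\ref{main}) the abundance follows
from the net strangeness susceptibility, and lattice data then give
$s_h\simeq0.23$--$0.24$ for an equilibrated plasma at 300--400 MeV. The value
of $\gamma_{\rm s}$ reached in a given collision, and the strangeness added in
hadronization, remain questions of dynamics which we have not addressed.

\end{document}
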